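\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
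\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\PSp}{PSp}

\begin{document}

\title{Projective manifolds with Bruhat atlases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bruhat atlas, in the sense of He, Knutson and Lu, covers a stratified manifold by Bruhat cells of one Kac--Moody flag variety. Elek proposed to classify the manifolds with a torus-equivariant Bruhat atlas, and did so for toric surfaces. We prove that every projective manifold with such an atlas is a flag variety, under a regularity condition on the torus which is automatic in the toric case. If equivariance is only required chart by chart, there are many more examples: a smooth complete toroidal horosymmetric variety has an atlas of this kind, refining its orbits, if and only if it has minimal rank.
\end{abstract}

\maketitle

\section{Introduction}

Snider showed that the standard charts of the Grassmannian, with the positroid stratification, are isomorphic to Bruhat cells in an affine flag variety \cite{Sn10}. Knutson, Woo and Yong found a similar description of full flag varieties \cite{KWY13}. He, Knutson and Lu called such a structure a \emph{Bruhat atlas}, and constructed one on every partial flag variety and on the wonderful compactification of every adjoint group (\cite{HKL}, see also \cite{HX26}). Huang added the wonderful compactification of $\PSO_{2n}/\SO_{2n-1}$, which is a projective space \cite{Hu19}. An atlas transfers the local geometry and the combinatorics of Schubert varieties to the strata. Atlases and their variants have been applied in this way to shellability and total positivity \cite{BH21,GKL22,HX26}.

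Elek raised the problem of classifying the manifolds with an equivariant Bruhat atlas \cite[\S 1.2]{El16}. He took toric manifolds as the first case, and proved that the only toric surfaces which occur are $\PP^2$ and $\PP^1\times\PP^1$ \cite[Theorem 1.5]{El16}. In this paper we settle the toric case in every dimension, as a consequence of a general fact: a regular equivariant atlas forces a projective manifold to be homogeneous. We also determine which complete symmetric varieties have an atlas that is equivariant in a weaker sense.

\subsection{Preliminaries}
We work over $\C$. Let $\cG$ be the minimal Kac--Moody group of a generalized Cartan matrix, not necessarily symmetrizable \cite[\S 7.4]{Ku02}. It has opposite Borel subgroups $\cB$ and $\cB^-=\cT\cU^-$, simple roots $\alpha_i$, fundamental weights $\omega_i$, and Weyl group $\cW$. We write $x_{\pm i}(a)$ for the simple root elements, $s_i$ for the simple reflections, and $\dot w$ for a representative of $w\in\cW$. We take $\dot s_i$ to be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The torus $\cT$ acts on $\cG/\cB$ through its quotient $\cT_\ad$, whose character group is the root lattice.

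For $w\in\cW$ let $\Inv(w)=\{\beta>0\mid w^{-1}\beta<0\}$, and let $N_w$ be the product of the corresponding root subgroups $U_\beta$. The \emph{Bruhat cell} $C_w=\cB\dot w\cB/\cB\cong N_w$ is an affine space on which $\cT$ acts linearly with weights $\Inv(w)$. We say that a point of $\cG/\cB$ has \emph{label} $v$ if it lies in $\cB^-\dot v\cB/\cB$. The points with label $\geq v$ form a closed set. The labels occurring on $C_w$ are the elements $v\leq w$, and only the origin $\dot w\cB$ has label $w$ (see \cite[\S 7.1]{Ku02} and \cite{Do85}).

A \emph{Bruhat atlas} on a smooth irreducible variety $M$ consists of a group $\cG$, a function $\pi:M\to\cW$ whose non-empty fibres $M^v$ are irreducible, and a finite open cover of $M$ by charts
\[
c_f:U_f\xrightarrow{\ \sim\ }C_{w(f)}
\]
such that $\pi(x)$ is the label of $c_f(x)$ for all $x\in U_f$. We index each chart by the point $f\in M$ which it sends to the origin. By Lemma \ref{L:strata} below, the sets $M^v$ form a stratification. The stratum $M^v$ has codimension $\ell(v)$ and closure $M^{\geq v}=\bigcup_{v'\geq v}M^{v'}$, and the minimal strata are the points $f$. This recovers the definition of He, Knutson and Lu as stated in \cite[Definition 1.2]{El16}.

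Suppose that a torus $T$ acts on $M$. The atlas is \emph{locally equivariant} if each $U_f$ is $T$-stable and $c_f$ is equivariant for some homomorphism $T\to\cT_\ad$. It is \emph{equivariant} if one homomorphism serves for all $f$. Elek also requires $M$ to degenerate to the union of Schubert varieties $M'=\bigcup_f\overline{C_{w(f)}}$, but we do not impose this.

For the trivial torus every atlas is equivariant, so some condition on $T$ is needed. We call an equivariant atlas \emph{regular} if $M^T$ is finite and no simple root $\alpha_i$ with $s_i\in\pi(M)$ is trivial on $T$. Both conditions hold if $T$ has finitely many fixed points in $M'$.

\subsection{Results for equivariant atlases}
Our main result is the following.

\begin{theorem}\label{T:rigid}
Let $M$ be a smooth projective variety with a regular equivariant Bruhat atlas. Then $M$ is a flag variety of a semisimple algebraic group.
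\end{theorem}

\begin{corollary}\label{C:toric}
A smooth projective toric variety has a Bruhat atlas which is equivariant for its dense torus if and only if it is a product of projective spaces.
\end{corollary}

The only group assumed to act on $M$ is $T$, so the proof has to produce automorphisms. Each simple root of $\cG$ gives a vector field on every chart. These fields need not agree on overlaps. We show that after rescaling they agree up to fields tangent to the strata, and that Hodge theory kills the obstruction to correcting them.

\subsection{Results for horosymmetric varieties}
Let $G$ be a connected reductive group with maximal torus $T$. Let $Q$ be a parabolic subgroup with Levi subgroup $L$, and let $\theta$ be an automorphism of the adjoint group $L_\ad$ with $\theta^2=1$. Suppose that $R_u(Q)\subset H\subset Q$ and that the image of $H$ in $L_\ad$ is a subgroup of finite index in $L_\ad^\theta$. Following Delcroix \cite{Dc20}, we call $G/H$ \emph{horosymmetric}. Tori, flag varieties, horospherical spaces, reductive groups and symmetric spaces are all examples.

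Such a space is spherical. It has \emph{minimal rank} if its rank is $\rk G-\rk H$. An embedding of $G/H$ is \emph{toroidal} if every prime divisor which is stable under a Borel subgroup and contains a $G$-orbit is $G$-stable.

\begin{theorem}\label{T:exist}
Let $X$ be a smooth complete toroidal embedding of a horosymmetric space $G/H$. The following are equivalent.
\begin{enumerate}[(a)]
\item $G/H$ has minimal rank.
\item $X$ has a locally $T$-equivariant Bruhat atlas in which every stratum lies in a single $G$-orbit.
\end{enumerate}
\end{theorem}

Theorem \ref{T:exist} applies to all the varieties mentioned in the first paragraph. Among the new cases are the wonderful compactifications of $\PGL_{2n}/\PSp_{2n}$ for $n\geq3$ and of $E_6/F_4$ (see Table \ref{TBL}), and arbitrary smooth toroidal compactifications of reductive groups. By Theorem \ref{T:rigid}, those which are not flag varieties have no regular equivariant atlas, whatever the choice of stratification and of $\cG$.

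We collect facts about Bruhat cells in Section \ref{S:cells}, and prove Theorem \ref{T:rigid} and Corollary \ref{C:toric} in Section \ref{S:fields}. The two implications of Theorem \ref{T:exist} are proved in Sections \ref{S:atlas} and \ref{S:converse}.

We do not determine which flag varieties have regular equivariant atlases, and we do not treat equivariant atlases that fail to be regular. The implication (b)$\Rightarrow$(a) holds for all spherical spaces. By Ressayre's classification \cite{Re10}, a spherical space of minimal rank is horosymmetric unless it involves a factor $\SO_7/G_2$. Our construction does not cover that case.

\section{The stratification of a Bruhat cell}\label{S:cells}

Let $C_w^v\subset C_w$ be the set of points with label $v$. The group $U_{\alpha_i}$ acts on $C_w$, and we write $e_i$ for the corresponding vector field. It is a $\cT$-eigenvector of weight $\alpha_i$.

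The first lemma is a form of the Kazhdan--Lusztig lemma \cite[Lemma A.4]{KL79}; compare \cite{KWY13}. We give the proof because we allow arbitrary Cartan matrices.

\begin{lemma}\label{L:strata}
Let $v\leq w$.
\begin{enumerate}[(a)]
\item Every $x\in C_w^v$ has an open neighbourhood in $C_w$ with a smooth, label-preserving morphism to $C_v$.
\item $C_w^v$ is smooth of codimension $\ell(v)$, and its closure is $C_w^{\geq v}$.
\item If $s_iv<v$, then $e_i$ is not tangent to $C_w^v$ at any point. If $s_iv>v$, then $e_i$ is tangent to $C_w^{\geq v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\cV=\dot v\,\cU^-\dot v^{-1}$ acts simply transitively on an open neighbourhood of $\dot v\cB$. It factors uniquely as $\cV=\cV^-N_v$, where $\cV^-=\cV\cap\cU^-$, and the points with label $v$ form the orbit $\cV^-\dot v\cB$. On the $N_v$-stable open set $C_w\cap\cV\dot v\cB/\cB$ define
\[
q(bn\dot v\cB)=n\dot v\cB\qquad(b\in\cV^-,\ n\in N_v).
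\]
This is a morphism, since $n$ can be computed in a finite-dimensional unipotent quotient of $\cV$. It preserves labels.

Write $x=b_0\dot v\cB$ with $b_0\in\cV^-$. Under the identifications $C_v\cong N_v\cong\cV^-\backslash\cV$, the map $n\mapsto q(nx)$ is right translation by $b_0$. It is therefore an isomorphism $N_v\to C_v$. In particular $q$ is smooth at $x$, which proves (a).

Near $x$, the set $C_w^v$ is the fibre of $q$ over the origin, so it is smooth of codimension $\ell(v)$. A one-parameter subgroup of $\cT$ contracts $C_v$ to its origin, so the origin lies in the closure of $C_v^{u}$ for every $u\leq v$. Since $q$ is open near $x$, the point $x$ lies in the closure of $C_w^u$. This proves (b).

If $s_iv<v$ then $U_{\alpha_i}\subset N_v$, so $dq(e_i)\neq0$ at $x$. For the last claim, $U_{\alpha_i}$ sends a point with label $u$ to a point with label $u$ or $s_iu$. If $s_iv>v$ and $u\geq v$, then $s_iu\geq v$ by the lifting property of Bruhat order.
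\end{proof}

Fix a highest weight vector in the irreducible module of highest weight $\omega_i$. For $g\in\cG$, let $\Delta_i(g)$ and $\Delta_i'(g)$ be the coordinates of its image under $g$ in the one-dimensional weight spaces of weights $\omega_i$ and $\omega_i-\alpha_i$. We regard them as functions on $C_w$ by evaluating at $n\dot w$, $n\in N_w$, and we normalize so that $e_i\Delta_i=\Delta_i'$.

At a point with label $v$, the image of the highest weight vector is a non-zero vector of weight $v\omega_i$ plus terms of lower weight. Hence $\Delta_i$ vanishes exactly on
\[
D_i:=C_w^{\geq s_i},
\]
and $\Delta_i'\neq0$ on $C_w^{s_i}$. It follows that $\Delta_i$ is a reduced equation of $D_i$.

If $w=s_{i_1}\cdots s_{i_k}$ is a product of distinct simple reflections, then comparing weights gives
\begin{equation}\label{E:boolean}
\Delta_{i_j}\bigl(x_{i_1}(a_1)\dot s_{i_1}\cdots x_{i_k}(a_k)\dot s_{i_k}\bigr)=a_j.
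\end{equation}
So in this case the label is the subword formed by the letters with $a_j=0$.

\begin{lemma}\label{L:divisor}
The divisor $D_i\subset C_w$ is normal, and the divisor of $\Delta_i'$ on $D_i$ is
\[
\sum_{j\neq i}-\langle\alpha_j^\vee,\alpha_i\rangle\,C_w^{\geq s_js_i}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L:strata}(a) and \eqref{E:boolean}, the hypersurface $D_i$ is smooth at all points whose label has length at most two. So it is normal.

The function $\Delta_i'$ does not vanish at points with label $s_i$ or $s_is_j$. Suppose that $x$ has label $s_js_i$, and put $a=-\langle\alpha_j^\vee,\alpha_i\rangle$. By Lemma \ref{L:strata}(c), the curve $t\mapsto x_j(t)x$ lies in $D_i$ and crosses $C_w^{s_js_i}$ transversally there. The extremal weight $s_js_i\omega_i=\omega_i-\alpha_i-a\alpha_j$ is the lowest weight of its $\alpha_j$-string. Therefore the terms of lower weight do not contribute to $\Delta_i'$ along the curve, and $\Delta_i'$ vanishes to order exactly $a$ at $t=0$.
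\end{proof}

Let $D=\sum_iD_i$. The next lemma is known, at least for symmetrizable groups, from work of Knutson \cite{Kn09} and Kumar and Schwede \cite{KS14}.

\begin{lemma}\label{L:lc}
The pair $(C_w,D)$ is log canonical, and $\omega_{C_w}(D)$ has a $\cT$-invariant generator.
\end{lemma}

\begin{proof}
The torus scales $\Delta_i$ by the character $\omega_i-w\omega_i$, and
\[
\sum_i(\omega_i-w\omega_i)=\sum_{\beta\in\Inv(w)}\beta.
\]
So the standard volume form divided by $\prod_i\Delta_i$ is invariant.

By Lemma \ref{L:strata}(a) and induction on $\ell(w)$, the pair is log canonical away from the origin. Give each coordinate the height of its root as degree. Then $\prod_i\Delta_i$ is weighted homogeneous, and its degree is the sum of the degrees of the variables. The pair defined by such a polynomial is log canonical as soon as it is log canonical away from the origin \cite[Proposition 8.14]{Ko97}.
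\end{proof}

\section{Vector fields from an equivariant atlas}\label{S:fields}

In this section $M$ is a smooth projective variety of dimension $r$ with a regular equivariant Bruhat atlas. We now write $D_i=M^{\geq s_i}$ for $s_i\in\pi(M)$, and $D=\sum_iD_i$. Since $T$ acts linearly on each chart with finitely many fixed points, $M^T$ is the set of minimal strata $f$. We will need a standard consequence of the Bia{\l}ynicki-Birula decomposition \cite{Bi73,Bi76}.

\begin{lemma}\label{L:trivial}
Let $Y$ be a normal irreducible projective $T$-variety with finitely many fixed points. Let $\cL$ be a $T$-linearized line bundle such that $T$ acts by the same character on the fibres over all fixed points. Then $\cL$ has a nowhere vanishing section, which is an eigenvector for this character.
\end{lemma}

\begin{proof}
We may assume that the character is trivial. By normality it suffices to find the section on an equivariant projective resolution $\widetilde Y$. Each component of $\widetilde Y^T$ maps to a point of $Y$, so $\cL$ is equivariantly trivial on it.

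Decompose $\widetilde Y$ into cells using a general one-parameter subgroup of $T$. The open cell is an affine space bundle over a fixed component, so $\cL$ has a nowhere vanishing invariant section there. Its divisor is $\sum a_kE_k$, where the $E_k$ are the closures of the cells of codimension one.

Order the cells so that the boundary of each lies in the union of the later ones. If some $a_k$ is non-zero, take the first such $k$. Near the fixed component in the $k$th cell, the divisor equals $a_kE_k$. The weight of $\cL$ there is $a_k$ times the normal weight of $E_k$, and this is non-zero. Hence all $a_k$ vanish.
\end{proof}

Let $\Theta$ be the tangent sheaf of $M$, and let $\Theta(-\log D)$ be the reflexive subsheaf of vector fields tangent to $D$.

\begin{lemma}\label{L:log}
\
\begin{enumerate}[(a)]
\item Local sections of $\Theta(-\log D)$ are tangent to every $M^{\geq v}$.
\item $T$ acts trivially on $H^1(M,\Theta(-\log D))$.
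\end{enumerate}
\end{lemma}

\begin{proof}
The local flow of a field tangent to $D$ preserves each $D_i$. If $\ell(v)\geq2$, then deleting the first or the last letter of a reduced word for $v$ gives two distinct elements $v_1,v_2$. By dimension, $M^{\geq v}$ is an irreducible component of $M^{\geq v_1}\cap M^{\geq v_2}$. Part (a) follows by induction.

For (b), Lemmas \ref{L:lc} and \ref{L:trivial} show that $(M,D)$ is log canonical and that $\omega_M(D)$ has a $T$-invariant global generator. Let $p:\widetilde M\to M$ be an equivariant log resolution which is an isomorphism away from the singular locus of $D$, and let $\widetilde D=p^{-1}(D)_{\mathrm{red}}$. The extension theorem for log canonical pairs \cite[Theorem 1.5]{GKKP11} states that $p_*\Omega^k_{\widetilde M}(\log\widetilde D)$ is reflexive for all $k$. So contraction with the generator gives an equivariant isomorphism
\[
\Theta(-\log D)\cong p_*\Omega^{r-1}_{\widetilde M}(\log\widetilde D),
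\]
because it does so outside a set of codimension two.

By the Leray spectral sequence, $H^1(M,\Theta(-\log D))$ embeds equivariantly in $H^1(\widetilde M,\Omega^{r-1}_{\widetilde M}(\log\widetilde D))$. By Deligne's theorem \cite[Corollaire 3.2.13]{De71}, the latter space is a graded piece of the Hodge filtration of $H^r(M\setminus D,\C)$. The connected group $T$ acts trivially on singular cohomology.
\end{proof}

\begin{prop}\label{P:fields}
For each $s_i\in\pi(M)$ there is a global vector field $\xi_i$ on $M$ with the following property. On every chart $U_f$ which meets $D_i$, there is a constant $\lambda_f\neq0$ such that $\xi_i-\lambda_fe_i$ is tangent to $D$.
\end{prop}

\begin{proof}
A vector field has a normal component along $D_i$, which is a section of $\cO(D_i)|_{D_i}$. On $U_f$, the normal component of $e_i$ is the class $\sigma_f$ of $\Delta_i'/\Delta_i$. By Lemma \ref{L:divisor}, the variety $D_i$ is normal and the divisor of $\sigma_f$ is the restriction of
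\[
E=\sum_{j\neq i}-\langle\alpha_j^\vee,\alpha_i\rangle\,M^{\geq s_js_i}.
\]
Thus $E$ is a $T$-stable Cartier divisor on $D_i$, and $\sigma_f$ generates the line bundle $\cO(D_i)|_{D_i}(-E)$ over $D_i\cap U_f$.

Since the atlas is equivariant, all the $\sigma_f$ have the same weight $\alpha_i|_T$. By Lemma \ref{L:trivial} this line bundle has a global generator $\sigma$. On $D_i\cap U_f$ we have $\sigma=\lambda_f\sigma_f$ for a unit $\lambda_f$. This unit is constant, because a one-parameter subgroup of $\cT$ contracts $D_i\cap U_f$ to a point.

Take the field $\lambda_fe_i$ on each chart which meets $D_i$, and the zero field on the other charts. These fields have the same normal component along $D_i$. By Lemma \ref{L:strata}(c) they are tangent to $D_j$ for $j\neq i$. So they define a global section of $\Theta/\Theta(-\log D)$, of weight $\alpha_i|_T$. This weight is non-trivial by regularity. By Lemma \ref{L:log}(b), the section maps to zero in $H^1(M,\Theta(-\log D))$, and hence it lifts to a section $\xi_i$ of $\Theta$.
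\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rigid}]
The group $A=\Aut^0(M)$ is algebraic, with Lie algebra $H^0(M,\Theta)$. Let $Y$ be a closed $A$-orbit. It is $T$-stable, so it contains a minimal stratum $f$. We claim that if $Y\cap M^v\neq\emptyset$ and $s_iv<v$, then
\begin{equation}\label{E:step}
\dim(Y\cap M^{s_iv})\geq\dim(Y\cap M^v)+1.
\end{equation}

Note that $M^v\subset D_i$. By Proposition \ref{P:fields} and Lemmas \ref{L:strata}(c) and \ref{L:log}(a), the field $\xi_i$ is nowhere tangent to $M^v$, but it is tangent to $M^{\geq s_iv}$ near $M^v$. Let $y$ be a smooth point of a component $Y_0$ of $Y\cap M^v$ of maximal dimension. The map
\[
\C\times Y_0\to M,\qquad(t,z)\mapsto\exp(t\xi_i)z
\]
is a holomorphic immersion near $(0,y)$. Its image there lies in $Y\cap M^{\geq s_iv}$, and it lies outside $M^v$ when $t\neq0$. All labels near $y$ are at most $v$, so these points have label $s_iv$. This proves \eqref{E:step}.

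Now start from $v=w(f)$, which has length $r$, and apply \eqref{E:step} along a reduced word. We get $\dim Y\geq r$, so $M$ is homogeneous. By the theorem of Borel and Remmert \cite{BR62}, it is the product of a flag variety and an abelian variety. The second factor is trivial because $M$ is rational.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:toric}]
Suppose that $M$ is toric of dimension $r$ with an equivariant atlas. Then $M^T$ is finite, and the roots in $\Inv(w(f))$ restrict to $r$ independent characters of $T$. They lie in the span of the simple roots occurring in $w(f)$, of which there are at most $r$. These simple roots are therefore non-trivial on $T$, and the atlas is regular. By Theorem \ref{T:rigid}, $M$ is a flag variety. A flag variety which is toric is a product of projective spaces (see \cite{AG10}).

For the converse it suffices to treat $\PP^r$, where the atlas is Snider's. Let $\cG$ be of type $\widetilde A_r$, with nodes indexed by $\Z/(r+1)$. On the chart $z_k\neq0$, send $[z_0:\cdots:z_r]$ to
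\[
x_{k+1}(z_{k+1}/z_k)\dot s_{k+1}\cdots x_{k+r}(z_{k+r}/z_k)\dot s_{k+r}\,\cB.
\]
By \eqref{E:boolean}, the label is the cyclically increasing product of the $s_i$ with $z_i=0$, and this does not depend on $k$. All charts are equivariant for the homomorphism under which $\alpha_i$ restricts to the character $z_i/z_{i-1}$.
\end{proof}

\section{The atlas of a horosymmetric variety}\label{S:atlas}

Let $X$ be as in Theorem \ref{T:exist}, with base point $x_0$. Passing to a finite cover, we assume that $G$ is the product of a torus and a simply connected group. Then $\theta$ lifts to the derived group $L'$ of $L$. Minimal rank will not be used until the end of the section.

After conjugation, we may choose a Borel subgroup $B\subset Q$ with $T\subset B\cap L$ such that the image of $T$ in $L_\ad$ is a maximally split $\theta$-stable torus, and each positive root of $L$ is either fixed by $\theta$ or sent to a negative root. Let $I$ index the simple roots of $G$, let $I_1\subset I$ index those of $L$, and let $I_0\subset I_1$ index those fixed by $\theta$.

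For $J\subset I$ we have the parabolic subgroup $P_J\supset B$, its Levi subgroup $L_J$ with derived group $L_J'$, and the set $W^J$ of minimal representatives of $W/W_J$. Let $w_0$ and $w_\bullet$ be the longest elements of $W$ and $W_{I_0}$. Let $B^-$ be the opposite Borel subgroup, and let $U^-$ be the unipotent radical of the parabolic opposite to $P_{I_0}$.

Let $\overline X$ be the $G$-homogeneous bundle over $G/Q$ whose fibre is the wonderful compactification of $L_\ad/L_\ad^\theta$. We use the following results of De Concini and Procesi \cite[\S\S 1--5]{DP83}.
\begin{enumerate}[(W1)]
\item On the roots of $L$ we have $\theta=-w_\bullet\eps$, where $\eps$ is an automorphism of the Dynkin diagram $I_1$ with $\eps^2=1$ and $\eps I_0=I_0$. The weights $\gamma_j=\alpha_j-\theta\alpha_j$ satisfy $\gamma_{\eps j}=\gamma_j$, and vanish exactly for $j\in I_0$.
\item $\overline X$ has an open subset $U^-\times\overline Z$ which meets every $G$-orbit. Here $\overline Z$ is an affine space in which the $T$-orbit of the base point is dense. Its coordinates are the characters $-\gamma_j$, one for each $\eps$-orbit in $I_1\setminus I_0$. The orbit of the origin is $G/P_{I_0}$, and it is the only closed orbit.
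\item Let $z\in\overline Z$ have coordinates in $\{0,1\}$. Let $J$ consist of $I_0$ and the indices whose coordinate is $1$. Then the stabilizer of $z$ lies in $P_J$, and its image in the adjoint group of $L_J$ is fixed pointwise by $\theta$.
\end{enumerate}

Since $X$ is toroidal, it has an equivariant morphism $\rho:X\to\overline X$. By the local structure theorem \cite[\S 29]{Ti11}, $Z=\rho^{-1}(\overline Z)$ is a smooth toric variety for a quotient of $T$, the set $U^-\times Z$ is open in $X$, and each $G$-orbit of $X$ meets $Z$ in exactly one $T$-orbit.

Let $\cD$ be the set of $G$-stable prime divisors of $X$. We identify the cones in the fan of $Z$ with subsets $S\subset\cD$. As $Z$ is proper over $\overline Z$, each maximal cone $\sigma$ gives an affine space $Z_\sigma\subset Z$. Its coordinates $a_d$, $d\in\sigma$, satisfy $a_d(tx_0)=\chi_d(t)$ for independent characters $\chi_d$ of $T$. For $S\subset\sigma$, let $z_S$ be the point with $a_d=0$ for $d\in S$ and $a_d=1$ otherwise. It does not depend on $\sigma$, and the points $z_S$ represent the $G$-orbits.

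For $j\in I_1$ and $d\in\cD$, let $m_{dj}\geq0$ be the order of vanishing of the character $-\gamma_j$ along $d\cap Z$. Then
\begin{equation}\label{E:m}
-\gamma_j=\sum_{d\in\sigma}m_{dj}\chi_d
\end{equation}
for every maximal cone $\sigma$. Put
\[
J(S)=\{j\in I_1\mid m_{dj}=0\text{ for all }d\in S\}.
\]
This set is $\eps$-stable, it is the set $J$ attached to $\rho(z_S)$ in (W3), and it equals $I_0$ when $S$ is maximal.

We can now define $\cG$. Its nodes are
\[
I\ \sqcup\ \{i'\mid i\in I\setminus I_1\}\ \sqcup\ \cD.
\]
Set $i^\sharp=\eps i$ for $i\in I_1$ and $i^\sharp=i'$ for $i\in I\setminus I_1$. We give both $I$ and $I^\sharp$ the Cartan matrix of $G$, which is consistent on $I\cap I^\sharp=I_1$. We put
\[
\langle\alpha_d^\vee,\alpha_j\rangle=\langle\alpha_j^\vee,\alpha_d\rangle=-m_{dj}\qquad(d\in\cD,\ j\in I_1),
\]
and let all other off-diagonal entries be zero. The idea of gluing two copies of a Dynkin diagram, or joining them through extra nodes, is taken from the cases of flag varieties and adjoint groups \cite{CD03,HKL,BH21}. Here the gluing is twisted by $\eps$, and the extra nodes come from the fan.

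There are homomorphisms $g\mapsto g^\flat$ and $g\mapsto g^\sharp$ from $G$ to $\cG$, trivial on the central torus, given by
\[
x_{\pm i}(a)^\flat=x_{\pm i}(a),\qquad x_{\pm i}(a)^\sharp=x_{\mp i^\sharp}(-a).
\]
Note that $(B^-)^\flat\subset\cB^-$ and $(B^-)^\sharp\subset\cB$. We identify $W$ with $W^\flat\subset\cW$.

On the roots of $L$ the map $\sharp$ acts as $-\eps$. By (W1), the maps $l\mapsto\theta(l)^\flat$ and $l\mapsto\dot w_\bullet l^\sharp\dot w_\bullet^{-1}$ on $L'$ then differ by conjugation by an element of $\cT$. So we can fix $\nu\in\dot w_\bullet\cT$ with
\begin{equation}\label{E:nu}
\nu\,l^\sharp\nu^{-1}=\theta(l)^\flat\qquad(l\in L').
\end{equation}

For a cone $S$, let $\tau_S$ be the product of the commuting reflections $s_d$, $d\in S$, and let $\dot\tau_S=\prod_{d\in S}\dot s_d$. Let $\cU_\sharp\subset\cB$ be the unipotent radical of the standard parabolic subgroup of type $I^\sharp$. Let $\cU_\flat^-\subset\cB^-$ be that of the opposite parabolic subgroup of type $I$. They are normalized by $G^\sharp\cT$ and $G^\flat\cT$ respectively.

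\begin{lemma}\label{L:length}
Let $J=J(S)$, $u_1,u_2\in W^J$ and $y\in W_J$. The element $u_1y\tau_S(u_2^\sharp)^{-1}$ has length $\ell(u_1)+\ell(y)+|S|+\ell(u_2)$, and it determines $S$, $u_1$, $y$ and $u_2$.
\end{lemma}

\begin{proof}
The element equals $(u_1\tau_S)\cdot y(u_2^\sharp)^{-1}$. The first factor has length $\ell(u_1)+|S|$ and determines $u_1$ and $S$. Since $J^\sharp=J$, the second is a parabolic decomposition in $W^\sharp$. So it suffices to show that $u_1\tau_S$ is minimal in $u_1\tau_SW^\sharp$, that is, that $u_1\tau_S\alpha_k>0$ for $k\in I^\sharp$.

If $k\in J$, this root is $u_1\alpha_k>0$. Otherwise $\tau_S\alpha_k$ has a positive coefficient at a node outside $I$, and $u_1$ does not change that coefficient.
\end{proof}

Fix $S$ and let $J=J(S)$. Any two elements $g_1,g_2\in G$ can be written as
\begin{equation}\label{E:decomp}
g_k=b_k\dot u_kl_kr_k,\qquad b_k\in B^-,\quad u_k\in W^J,\quad l_k\in L_J',\quad r_k\in R_u(P_J).
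\end{equation}
Define $y\in W_J$ by the condition
\begin{equation}\label{E:y}
l_1\theta(l_2)^{-1}\dot w_\bullet\in(B^-\cap L_J')\,\dot y\,(B\cap L_J').
\end{equation}

\begin{lemma}\label{L:label}
Let $c\in\cT$ satisfy $\alpha_j(c)=1$ for all $j\in J$. Then the point
\[
g_1^\flat\,c\,\dot\tau_S\,\nu\,(g_2^\sharp)^{-1}\cB
\]
has label $u_1y\tau_S(u_2^\sharp)^{-1}$. In particular the label does not depend on $c$.
\end{lemma}

\begin{proof}
The factors $b_1$ and $b_2$ do not affect the label. If $\beta$ is a root of $R_u(P_J)$, then $\beta$ involves a node of $I\setminus I_1$ or of $I_1\setminus J$. In either case $\tau_S\beta$ has a positive coefficient at a node outside $I^\sharp$. So moving $r_1^\flat$ to the right past $c\dot\tau_S\nu$ gives an element of $\cU_\sharp$, which is absorbed by $\cB$. In the same way, moving $(r_2^\sharp)^{-1}$ to the left past $c\dot\tau_S\nu$ gives an element of $\cU_\flat^-$, which is absorbed by $\cB^-$.

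Both $c$ and $\dot\tau_S$ centralize $(L_J')^\flat$. By \eqref{E:nu}, we are left with
\[
\dot u_1\bigl(l_1\theta(l_2)^{-1}\dot w_\bullet\bigr)^\flat\,t\,\dot\tau_S(\dot u_2^\sharp)^{-1}\cB
\]
for some $t\in\cT$. Now substitute \eqref{E:y}. Since $u_1,u_2\in W^J$, the factor from $B^-\cap L_J'$ passes to the left into $\cB^-$, and the factor from $B\cap L_J'$ passes to the right into $\cB$.
\end{proof}

Write $\kappa_S(g_1,g_2)$ for this label, and define $\pi:X\to\cW$ by
\[
\pi(gz_S)=\kappa_S(g,\dot w_0g).
\]
When $L=G$, the strata in the open orbit come from intersecting a twisted conjugacy class with Birkhoff cells. Intersections of this kind are familiar from Poisson geometry; see for instance \cite{EL07}.

\begin{lemma}\label{L:pi}
The function $\pi$ is well defined. Each of its non-empty fibres is irreducible and lies in one $G$-orbit.
\end{lemma}

\begin{proof}
Suppose that $h$ fixes $z_S$. By (W3), $h\in P_J$, and replacing $(g_1,g_2)$ by $(g_1h,g_2h)$ preserves $u_1,u_2$ and changes $l_1\theta(l_2)^{-1}$ by a central element of $L_J'$. So $\pi$ is well defined. Its value determines $S$ by Lemma \ref{L:length}.

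By Lemmas \ref{L:length} and \ref{L:label}, a fibre $F$ of $\kappa_S$ consists of all pairs \eqref{E:decomp} with $u_1$, $u_2$ and $y$ fixed. The pairs $(l_1,l_2)$ satisfying \eqref{E:y} form an irreducible variety, so $F$ is irreducible. The map
\[
B^-\times B^-\times G\to G\times G,\qquad(b_1,b_2,g)\mapsto(b_1g,\ b_2\dot w_0g)
\]
is a principal $T$-bundle over an open subset. The preimage of $F$ is therefore irreducible or empty. This preimage is $B^-\times B^-\times\{g\mid(g,\dot w_0g)\in F\}$, and its last factor maps onto the corresponding fibre of $\pi$.
\end{proof}

Next we construct the charts. Let $\sigma$ be a maximal cone and let $u\in W^{I_0}$. Put $\bar u=w_0uw_\bullet\in W^{I_0}$ and
\[
f=\dot uz_\sigma,\qquad U_f=\dot u\,U^-Z_\sigma,\qquad w(f)=u\,\tau_\sigma(\bar u^\sharp)^{-1}.
\]
Let $U_1=U^-\cap\dot u^{-1}B\dot u$ and $U_2=U^-\cap\dot u^{-1}B^-\dot u$. For $n\in U^-$ there are unique $n_1\in U_1$ and $n_2\in U_2$ with $n\in U_2n_1$ and $n\in U_1n_2$. As in \cite{KWY13}, the map $n\mapsto(n_1,n_2)$ is an isomorphism. Indeed, it has bijective differential at the identity and commutes with a contracting action of $\C^*$.

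For $z\in Z_\sigma$ put $x_\sigma(z)=\prod_{d\in\sigma}x_d(a_d(z))\dot s_d$, and define
\[
c_f(\dot unz)=(\dot un_1)^\flat\;x_\sigma(z)\;\nu\bigl((\dot w_0\dot un_2)^\sharp\bigr)^{-1}\cB.
\]

\begin{prop}\label{P:chart}
The map $c_f$ is an isomorphism from $U_f$ to $C_{w(f)}$, and $c_f(x)$ has label $\pi(x)$. Moreover $c_f$ is equivariant for a homomorphism $T\to\cT_\ad$.
\end{prop}

\begin{proof}
The first two factors of $c_f$ run through $N_u\dot u$ and $N_{\tau_\sigma}\dot\tau_\sigma$. The roots of $U_2$ are the $-\beta$ with $\beta$ a root of $R_u(P_{I_0})$ and $u\beta>0$. For these $\beta$, the roots $w_\bullet\beta$ form the set $\Inv(\bar u^{-1})$. So the third factor runs through $N_{(\bar u^\sharp)^{-1}}$ times a representative of $(\bar u^\sharp)^{-1}$. The three lengths add by Lemma \ref{L:length}, and hence $c_f$ is an isomorphism onto $C_{w(f)}$.

To compute labels, let $g=\dot un$ and $S=\{d\in\sigma\mid a_d(z)=0\}$. For $a\neq0$ we have the identity
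\[
x_d(a)\dot s_d=x_{-d}(a^{-1})\,\alpha_d^\vee(a)\,x_d(-a^{-1})
\]
in $\SL_2$. It gives
\[
x_\sigma(z)\in\cU_\flat^-\,h\,\dot\tau_S\,\cU_\sharp,\qquad h=\prod_{d\in\sigma\setminus S}\alpha_d^\vee(a_d(z)).
\]
Also $g\in B^-\dot un_1$ and $\dot w_0g\in B^-\dot w_0\dot un_2$. Thus $c_f(gz)$ has the same label as
\begin{equation}\label{E:point}
g^\flat\,h\,\dot\tau_S\,\nu\bigl((\dot w_0g)^\sharp\bigr)^{-1}\cB.
\end{equation}

Choose $t\in T$ with $z=tz_S$. The point \eqref{E:point} equals
\[
(gt)^\flat\,c\,\dot\tau_S\,\nu\bigl((\dot w_0gt)^\sharp\bigr)^{-1}\cB,\qquad c=(t^\flat)^{-1}\,h\cdot\dot\tau_S\nu\,t^\sharp\,\nu^{-1}\dot\tau_S^{-1}.
\]
For $j\in J(S)$, the root $\alpha_j$ takes the values $\alpha_j(t)^{-1}$, $\gamma_j(t)$ and $(\theta\alpha_j)(t)$ on the three factors of $c$. The second value comes from \eqref{E:m} and the third from (W1). So $\alpha_j(c)=1$. By Lemma \ref{L:label}, the label is $\kappa_S(gt,\dot w_0gt)=\pi(gz)$.

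Finally, define $\psi:T\to\cT_\ad$ by
\[
\alpha_i\circ\psi=\alpha_i\ \ (i\in I),\qquad\alpha_d\circ\psi=\chi_d\ \ (d\in\sigma),\qquad\alpha_d\circ\psi=0\ \ (d\in\cD\setminus\sigma),
\]
together with
\begin{equation}\label{E:psi}
(\tau_\sigma w_\bullet\alpha_{i^\sharp})\circ\psi=-\alpha_i
\end{equation}
for $i\in I\setminus I_1$. The last condition determines $\alpha_{i'}\circ\psi$, because the root on the left has coefficient one at $i'$ and involves no other primed node.

By \eqref{E:m}, we have $(\tau_\sigma\beta)\circ\psi=\theta\beta$ for every root $\beta$ of $L$. So \eqref{E:psi} holds for $i\in I_1$ as well. Thus $\psi(t)$ acts on $G^\flat$ as $t^\flat$ does and scales each $a_d$ by $\chi_d(t)$. After it is moved past $\dot\tau_\sigma\nu$, it acts on $G^\sharp$ as $t^\sharp$ does. It follows that
\[
c_f(\dot ut\dot u^{-1}\cdot x)=\dot u\,\psi(t)\,\dot u^{-1}\cdot c_f(x).\qedhere
\]
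\end{proof}

It remains to see when the charts cover $X$. We use the following criterion of Ressayre \cite[Proposition 2.4]{Re10}.

\begin{prop}\label{P:minrank}
A spherical homogeneous space with a complete toroidal embedding $X$ has minimal rank if and only if every $T$-fixed point of $X$ lies in a closed $G$-orbit.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:exist}, \textup{(a)}$\Rightarrow$\textup{(b)}]
Let $x\in X^T$. By Proposition \ref{P:minrank}, $\rho(x)$ is a $T$-fixed point of the closed orbit $G/P_{I_0}$. So $\dot u^{-1}x$ is a $T$-fixed point of $Z$ for some $u\in W^{I_0}$, and $x$ is one of the points $f$. The complement of $\bigcup_fU_f$ is therefore complete, $T$-stable and without fixed points, so it is empty. Lemma \ref{L:pi} and Proposition \ref{P:chart} now give the required atlas.
\end{proof}

\section{Varieties not of minimal rank}\label{S:converse}

Without minimal rank, the charts of Section \ref{S:atlas} miss some $T$-fixed points. We show that no other choice of stratification or Kac--Moody group can repair this. The obstruction already appears on a surface.

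\begin{lemma}\label{L:plane}
Let $\cT'\subset\cT_\ad$ be a subtorus on which exactly two roots $\beta,\gamma\in\Inv(w)$ are trivial, so that its fixed locus in $C_w$ is a plane $\Pi$. The points of $\Pi$ whose label differs from that of a general point form the union of the two coordinate axes.
\end{lemma}

\begin{proof}
The complement of the axes is one $\cT$-orbit. Let $v$ be its label. All labels on the closure $\overline\Pi\subset\cG/\cB$ are at least $v$. The axis $U_\beta\dot w\cB$ has label $s_\beta w<w$ away from the origin, and its closure contains the $\cT$-fixed point $s_\beta w\cB$. By symmetry it suffices to show that $v<s_\beta w$.

We claim that some $\delta\in\Inv(s_\beta w)$ is trivial on $\cT'$. If $s_\beta\gamma>0$, take $\delta=s_\beta\gamma$. Otherwise $-s_\beta\gamma$ is a positive root which is trivial on $\cT'$ and differs from $\beta$ and $\gamma$. It is then not in $\Inv(w)$, so $w^{-1}s_\beta\gamma<0$ and we can take $\delta=\gamma$.

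The group $U_\delta\subset\cB$ commutes with $\cT'$, so it preserves $\Pi$ and $\overline\Pi$. A general point of $U_\delta s_\beta w\cB$ has label $s_\delta s_\beta w$. Hence $v\leq s_\delta s_\beta w<s_\beta w$.
\end{proof}

The next result includes the implication (b)$\Rightarrow$(a) of Theorem \ref{T:exist}.

\begin{prop}\label{P:converse}
Let $X$ be a smooth complete toroidal embedding of a spherical space $G/H$. If $X$ has a locally $T$-equivariant Bruhat atlas in which every stratum lies in one $G$-orbit, then $G/H$ has minimal rank.
\end{prop}

\begin{proof}
Since $X^T$ is finite and $T$ acts linearly on the charts, every $T$-fixed point is the origin of a chart. Suppose that $G/H$ does not have minimal rank. By Proposition \ref{P:minrank}, there is $x\in X^T$ whose orbit $O$ is not closed. The stabilizer of $x$ contains $T$ and is not parabolic. So for some root $\alpha$, its Lie algebra contains neither of the root spaces of $\pm\alpha$.

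Let $T'=(\ker\alpha)^0$, let $G_\alpha$ be the centralizer of $T'$, and let $\Sigma$ be the component of $X^{T'}$ through $x$. Then $\Sigma$ is a smooth complete spherical $G_\alpha$-variety of dimension at most two \cite[Proposition 7.1]{Br97}. It contains the orbit $G_\alpha x$, which is the quotient of $\SL_2$ by a maximal torus or by its normalizer. Thus $\Sigma$ is $\PP^1\times\PP^1$ or $\PP^2$, and $\Gamma=\Sigma\setminus G_\alpha x$ is the diagonal or a conic respectively. Every $G_\alpha$-orbit in $O^{T'}$ is open in $O^{T'}$, as one sees on tangent spaces. So $\Gamma$ does not meet $O$.

Let $\Lambda\subset\Sigma$ be the set where $\pi$ differs from its value at a general point of $\Sigma$. It is $T$-stable, and it contains $\Gamma$ because strata lie in $G$-orbits. By Lemma \ref{L:plane}, at every $T$-fixed point of $\Sigma$ the set $\Lambda$ consists of exactly two smooth branches, and they cross transversally. Only two $T$-stable curves pass through a fixed point of $\Sigma\setminus\Gamma$, so both of them lie in $\Lambda$.

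If $\Sigma=\PP^1\times\PP^1$, then $\Lambda$ contains the diagonal and the four rulings through $(0,\infty)$ and $(\infty,0)$. It has three branches at $(0,0)$. If $\Sigma=\PP^2$, then $\Lambda$ contains the conic and its tangent lines at its two fixed points. Both cases are impossible.
\end{proof}

\begin{table}[ht]
\begin{tabular}{lll}
\hline
$G/H$ & neighbours of the nodes in $\cD$ & diagram of $\cG$\\
\hline
$(G_1\times G_1)/G_1$ & the two copies of a node of $G_1$ & $\widetilde A_5$ if $G_1=\PGL_3$\\
$\PSO_{2n}/\SO_{2n-1}$ & node $1$ of $D_n$ & $D_{n+1}$\\
$\PGL_{2n}/\PSp_{2n}$ & one of $2,4,\ldots,2n-2$ each & $\widetilde D_6$ if $n=3$\\
$E_6/F_4$ & one end of the long chain each & $\widetilde E_7$\\
\hline
\end{tabular}
\medskip
\caption{The group $\cG$ of Section \ref{S:atlas} for the wonderful compactifications of the irreducible adjoint symmetric spaces of minimal rank. Its diagram is that of $G$ with one extra node for each boundary divisor. Atlases in the first two cases were known from \cite{HKL} and \cite{Hu19}.}
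\label{TBL}
\end{table}

\end{document}
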